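\documentclass[11pt]{article}
\usepackage{a4wide}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\cM}{\mathcal M}
\newcommand{\cE}{\mathcal E}
\newcommand{\se}{\subseteq}
\newcommand{\sm}{\setminus}
\newcommand{\nto}{\nrightarrow}

\begin{document}

\title{On induced subgraphs of minimal Ramsey graphs: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $q\ge 2$, and let $H$ be $3$-connected or a triangle. Clemens, Liebenau and Reding proved that every graph which is not $q$-Ramsey for $H$ is an induced subgraph of infinitely many $q$-Ramsey-minimal graphs for $H$. We give a short proof. In place of their recursively built indicator gadgets it uses one chain of $m$ copies of $H$, whose $m-1$ shared edges can stop any $m-1$ of the copies from being monochromatic, but never all of them. We also include a construction of the signal senders on which both proofs rely. Thus we assume only Ramsey's theorem and the existence of hypergraphs of large girth and chromatic number.
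\end{abstract}

\section{Introduction}

We write $G\to(H)_q$, and say that $G$ is \emph{$q$-Ramsey} for $H$, if the edges of $G$ cannot be coloured with $q$ colours without creating a monochromatic copy of $H$. Such graphs $G$ exist by Ramsey's theorem~\cite{Ramsey}. Those that are minimal under taking subgraphs are called \emph{$q$-Ramsey-minimal} for $H$, and they form the family $\cM_q(H)$. The structure of its members has been studied since the work of Burr, Erd\H{o}s and Lov\'asz~\cite{BEL}.

A proper subgraph of a member of $\cM_q(H)$ is never $q$-Ramsey for $H$. The main theorem of Clemens, Liebenau and Reding~\cite{CLR} says that, for well-connected $H$, there is no other restriction.

\begin{theorem}[Theorem 1.2 in \cite{CLR}]\label{thm:main}
Suppose that $q\ge2$ and that $H$ is $3$-connected or a triangle. Then every graph $F$ with $F\nto(H)_q$ is an induced subgraph of infinitely many members of $\cM_q(H)$.
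\end{theorem}

For $q=2$ this is due to Burr, Faudree and Schelp~\cite{BFS} when $H$ is a clique, and to Burr, Ne\v{s}et\v{r}il and R\"odl~\cite{BNR} in general. The multicolour statement shows, for instance, that for $2\le r<q$ every member of $\cM_r(H)$ extends to infinitely many members of $\cM_q(H)$.

The proof in~\cite{CLR} starts from the \emph{signal senders} of R\"odl and Siggers~\cite{RS}, which force two edges to have equal, or different, colours. From these it builds \emph{indicators}, which pass the colour of a monochromatic subgraph on to a single edge. This takes a separate construction for two-edge matchings, an induction on the number of edges, and a structural invariant that rules out unwanted copies of $H$. A further construction then combines $q$ indicators. The more general pattern gadgets of Boyadzhiyska, Clemens and Gupta~\cite{BCG}, which extend the two-colour gadgets of Siggers~\cite{Siggers}, are also built on indicators.

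We go from senders to Theorem~\ref{thm:main} in one step, with no indicators, induction or invariant. Let $f_1,\dots,f_m$ be the edges of $F$. Away from $F$ we place a chain $H_1,\dots,H_m$ of copies of $H$ in which consecutive copies share an edge. Senders give the unshared edges of $H_i$ the colour of $f_i$, and make each shared edge agree with one of the two copies containing it. A shared edge can then spoil only one copy, so some copy is monochromatic. If $f_k$ is deleted, then $H_k$ is released, and the $m-1$ shared edges suffice to spoil the other copies.

Several ingredients are borrowed. Prescribing colours by means of senders and reference edges is standard, see~\cite{BEL} and~\cite[Theorem~2.2]{FGLPS}. Copies of $H$ that overlap in one edge and are otherwise controlled by senders occur in~\cite[Lemma~3.2]{CLR}, and our final passage to a minimal subgraph is the one used in~\cite{CLR}. The chain is an analogue of the usual way of splitting a long clause in the reduction of SAT to 3-SAT~\cite{Karp}.

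Section~\ref{sec:prelim} introduces senders, and Section~\ref{sec:proof} deduces Theorem~\ref{thm:main} from their existence. That existence result is quoted without proof in~\cite{CLR}. We prove it in Section~\ref{sec:senders}, which a reader willing to quote it may skip. We close with a remark on cycles.

\section{Preliminaries}\label{sec:prelim}

{\bf Notation.}
Graphs are finite and simple, an edge is a set of two vertices, and $[m]=\{1,\dots,m\}$. We fix $q$ and $H$ as in Theorem~\ref{thm:main} and let $h$ be the number of vertices of $H$. The assumption on $H$ says that
\begin{equation}\label{eq:conn}
h\ge3,\text{ and deleting at most two vertices from $H$ leaves a connected graph.}
\end{equation}
A \emph{colouring} of a graph assigns to each edge an element of $\mathbb Z_q$, and integers used as colours are read modulo $q$. A colouring is \emph{$H$-free} if no copy of $H$ is monochromatic.

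\bigskip\noindent
{\bf Signal senders.}
A \emph{positive sender} is a graph $S$ with two distinct \emph{signal edges} $e,f$ such that
\begin{enumerate}
\item[(S1)] $S$ has an $H$-free colouring;
\item[(S2)] every $H$-free colouring $c$ of $S$ satisfies $c(e)=c(f)$;
\item[(S3)] every path in $S$ from $e\sm f$ to $f\sm e$ that avoids $e\cap f$ has at least $h$ edges.
\end{enumerate}
A \emph{negative sender} is defined in the same way, with $c(e)\ne c(f)$ in (S2). Vertices outside $e\cup f$ are \emph{interior}. We call a sender \emph{distant} if $e\cap f=\emptyset$, in which case (S3) says that $e$ and $f$ are at distance at least $h$. Otherwise we call it \emph{hinged}. Hinged senders are needed only in Section~\ref{sec:senders}.

\begin{lemma}[R\"odl and Siggers~\cite{RS}]\label{lem:senders}
There exist a distant positive sender and a distant negative sender.
\end{lemma}

To \emph{join} two edges of a graph by a sender is to add a copy of the sender that has these edges as its signal edges and whose interior vertices are new. A colouring of the two edges \emph{obeys} the sender if their colours are equal or different according as the sender is positive or negative. By (S2), an $H$-free colouring of the resulting graph obeys the sender. The next lemma says that senders impose no other constraint, and that a sender imposes none at all once one of its signal edges is deleted.

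\begin{lemma}\label{lem:extend}
Let $G$ arise from a graph $B$ by joining some pairs of edges of $B$ by senders, and let $D\se E(B)$. Then $B$ is an induced subgraph of $G$. Moreover, an $H$-free colouring of $B-D$ extends to an $H$-free colouring of $G-D$ provided that it obeys every sender with no signal edge in $D$.
\end{lemma}

\begin{proof}
By (S3), every non-signal edge of a sender has an interior endpoint, so $B$ is induced. Give each sender an $H$-free colouring. By (S2) we can permute its colours so that it agrees with the given colouring on the signal edges outside $D$. This defines a colouring of $G-D$, and it remains to show that every copy $K$ of $H$ in $G$ lies in $B$ or in a single sender.

If $K\not\se B$, then $K$ meets the interior of a sender $S$, with signal edges $e,f$ say. Let $U$ be the vertex set of a component of the subgraph that $K$ induces on this interior. The set $N$ of neighbours of $U$ in $K-U$ is contained in $e\cup f$. It cannot meet both $e\sm f$ and $f\sm e$, since a path of $K$ through $U$ would then violate (S3). So we may assume that $N\se e$. Now $K-N$ is connected by~\eqref{eq:conn}, which forces $V(K)=U\cup N$ and hence $K\se S$.
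\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Fix an $H$-free colouring of $F$. We first enlarge $F$ by giving each isolated vertex its own new neighbour and by adding further isolated edges. The new edges lie in no copy of $H$ and may be coloured freely. Hence, for every sufficiently large multiple $m$ of $q$, we can arrange that each colour occurs exactly $m/q$ times. The original graph is induced in the enlarged one. It suffices to find one member of $\cM_q(H)$ with the enlarged graph as an induced subgraph, because such a member has at least $m$ edges and $m$ is arbitrarily large.

We may thus assume that $F$ has no isolated vertices, that its edges are $f_1,\dots,f_m$ with $m\ge2$, and that the colouring $f_i\mapsto i \pmod q$ is $H$-free.

Let $H_1$ be a copy of $H$. For $i=1,\dots,m-1$ choose an edge $e_i$ of $H_i$, different from $e_{i-1}$ if $i>1$, and let $H_{i+1}$ be a copy of $H$ that contains $e_i$ and whose other $h-2$ vertices are new. Each step glues along a single edge, so by~\eqref{eq:conn} the only copies of $H$ in the \emph{chain} $H_1\cup\dots\cup H_m$ are $H_1,\dots,H_m$. The \emph{shared} edge $e_i$ lies in $H_i$ and $H_{i+1}$ only. Every other edge of the chain lies in just one copy and is called \emph{private}. Each $H_i$ has one or two shared edges, and therefore at least one private edge.

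Let $B$ be the vertex-disjoint union of $F$, the chain, and a matching $\{r_j: j\in\mathbb Z_q\}$. We obtain $G$ from $B$ by adding distant senders as follows (see Figure~\ref{fig:chain}).
\begin{enumerate}
\item[(i)] Join every two of the edges $r_j$ by a negative sender.
\item[(ii)] For $i\in[m]$, join $f_i$ by positive senders to $r_{i \bmod q}$ and to each private edge of $H_i$.
\item[(iii)] For $i\in[m-1]$, join $e_i$ by a negative sender to $r_j$ for each colour $j\notin\{i,i+1\}$.
\end{enumerate}

\begin{figure}[ht]
\centering
\begin{tikzpicture}
\foreach \i in {1,2,3,4}{
  \draw (2*\i-2,0) rectangle (2*\i,1);
  \node at (2*\i-1,0.5) {$H_{\i}$};
  \node (f\i) at (2*\i-1,-0.9) {$f_{\i}$};
  \draw[dashed] (f\i) -- (2*\i-1,0);
}
\foreach \i in {1,2,3}{
  \draw[line width=2pt] (2*\i,0) -- (2*\i,1);
  \node at (2*\i,1.3) {$e_{\i}$};
}
\node (r1) at (3,-2.3) {$r_1$};
\node (r0) at (5,-2.3) {$r_0$};
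\draw[dashed] (f1) -- (r1);
\draw[dashed] (f3) -- (r1);
\draw[dashed] (f2) -- (r0);
\draw[dashed] (f4) -- (r0);
\draw[dotted,thick] (r1) -- (r0);
\end{tikzpicture}
\caption{The graph $G$ for $q=2$ and $m=4$. Dashed lines stand for positive senders and the dotted line for a negative one. For $q=2$, rule (iii) adds nothing.}
\label{fig:chain}
\end{figure}

\begin{claim}\label{cl:ramsey}
$G\to(H)_q$.
\end{claim}

\begin{proof}
Suppose that $G$ has an $H$-free colouring. By (i) we may assume that each $r_j$ has colour $j$. By (ii) the private edges of $H_i$ have colour $i$, and by (iii) the edge $e_i$ has colour $i$ or $i+1$. So each shared edge differs in colour from the private edges of only one of the two copies containing it. There are $m$ copies and $m-1$ shared edges, so some $H_i$ is monochromatic, a contradiction.
\end{proof}

\begin{claim}\label{cl:critical}
$G-f_k\nto(H)_q$ for every $k\in[m]$.
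\end{claim}

\begin{proof}
We colour $B-f_k$. Give each $r_j$ colour $j$. For $i\ne k$, give $f_i$ and the private edges of $H_i$ colour $i$. Give the private edges of $H_k$ colour $k+1$. Finally, give $e_i$ colour $i+1$ if $i<k$, and colour $i$ if $i\ge k$.

Then $H_i$ contains the colours $i$ and $i+1$ if $i\le k$, and the colours $i-1$ and $i$ if $i>k$. The colouring of $F-f_k$ is $H$-free by assumption, so the colouring of $B-f_k$ is $H$-free. It obeys every sender that does not have $f_k$ as a signal edge, and Lemma~\ref{lem:extend} with $D=\{f_k\}$ proves the claim.
\end{proof}

By Claim~\ref{cl:ramsey}, $G$ has a subgraph $G'\in\cM_q(H)$. By Claim~\ref{cl:critical}, $G'$ contains every edge of $F$, and thus every vertex of $F$. Since $F$ is induced in $G$, it is induced in $G'$. \qed

\section{Existence of signal senders}\label{sec:senders}

The method of this section is not new. It goes back to~\cite{BEL,BNR,RS}, and we adapt and shorten the account that Clemens and Person~\cite[Section~2]{CP} give for complete $3$-uniform hypergraphs. A hypergraph has \emph{girth greater than $h$} if its bipartite vertex--hyperedge incidence graph has no cycle of length at most $2h$. In particular, two hyperedges then share at most one vertex.

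\begin{theorem}[Erd\H{o}s and Hajnal~\cite{EH}]\label{thm:EH}
For all $t,q,h\ge2$ there is a finite $t$-uniform hypergraph of girth greater than $h$ that has a monochromatic hyperedge under every colouring of its vertices with $q$ colours.
\end{theorem}

\begin{proof}[Proof of Lemma~\ref{lem:senders}]
Insert the edges of a large complete graph one at a time. By Ramsey's theorem we meet a graph $A\nto(H)_q$ that becomes $q$-Ramsey on adding one edge $xw$. In an $H$-free colouring of $A$ every colour appears at $x$. Indeed, a missing colour could be given to $xw$, as $H$ has minimum degree at least two. In particular, $x$ has $t\ge2$ neighbours in $A$.

Let $\cE$ be a $t$-uniform hypergraph of girth greater than $h$ without isolated vertices, in which each hyperedge comes with a bijection to the neighbourhood of $x$. Define a graph $A(\cE)$ by taking a copy $A_E$ of $A$ for each hyperedge $E$. All copies use the same vertex $x$, the neighbourhood of $x$ in $A_E$ is identified with $E$, and the remaining vertices of $A_E$ are new. An edge that avoids $x$ lies in exactly one copy. We need two facts.
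\begin{enumerate}
\item[(a)] \emph{Every cycle of length at most $h$ in $A(\cE)-x$ lies in one $A_E$.}
Otherwise, cut the cycle into maximal paths that each lie in one copy. Their endpoints and the corresponding hyperedges form a closed trail of length at most $2h$ in the incidence graph, contradicting the girth.

\item[(b)] \emph{Every copy $K$ of $H$ in $A(\cE)$ lies in one $A_E$.}
By~\eqref{eq:conn}, $K-x$ is a single edge or is $2$-connected, so any two of its edges lie on a common cycle. Hence $K-x$ lies in one $A_E$ by~(a). Every edge from $x$ to a vertex of $A_E$ also belongs to $A_E$.
\end{enumerate}

\emph{A hinged negative sender.}
If $\cE$ comes from Theorem~\ref{thm:EH}, then $A(\cE)\to(H)_q$. To see this, take any colouring of $A(\cE)$ and give each vertex $y$ of $\cE$ the colour of $xy$. Some hyperedge $E$ is monochromatic, so $A_E$ has only one colour at $x$ and contains a monochromatic copy of $H$.

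Among all $\cE$ as above that have this number of hyperedges and satisfy $A(\cE)\to(H)_q$, choose one with the most vertices. Its hyperedges are not pairwise disjoint, since otherwise we could colour the copies of $A$ separately and apply~(b). So some vertex $y$ lies in a hyperedge $E$ and in at least one other. Replace $y$ by a new vertex $z$ in $E$ only. This creates no cycle in the incidence graph. By maximality, the new hypergraph $\cE'$ therefore gives a graph $S=A(\cE')$ that satisfies (S1).

We take $xy$ and $xz$ as signal edges. Identifying $z$ with $y$ turns $S$ into $A(\cE)$ and merges only these two edges. An $H$-free colouring of $S$ in which they agree would thus give a colouring of $A(\cE)$ that is $H$-free on every copy of $A$, and so $H$-free by~(b). This proves (S2). A path from $z$ to $y$ in $S-x$ begins with an edge of $A_E$ and ends with an edge of another copy. It becomes a cycle of the same length in $A(\cE)-x$, so (S3) follows from~(a).

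\medskip
\emph{A hinged positive sender.}
Take a star with edges $xy_0,\dots,xy_q$ and join every pair of them except $\{xy_0,xy_q\}$ by a hinged negative sender. The colouring $xy_j\mapsto j$ extends to an $H$-free colouring by Lemma~\ref{lem:extend}. In every $H$-free colouring, both $xy_0$ and $xy_q$ receive the one colour that is missing from $xy_1,\dots,xy_{q-1}$. A path from $y_0$ to $y_q$ that avoids $x$ must cross one of the senders from leaf to leaf, so it has at least $h$ edges.

\medskip
\emph{Distant senders.}
Take a path $v_0v_1\dots v_{h+2}$. Join its first two edges by a hinged sender of the desired sign, and every other pair of consecutive edges by a hinged positive sender. The signal edges are $v_0v_1$ and $v_{h+1}v_{h+2}$. Lemma~\ref{lem:extend} gives (S1), and (S2) follows along the path. A detour from $v_i$ to $v_j$ through the interior of one sender has at least two edges, while $|i-j|\le2$. So there are no shortcuts, and the signal edges are at distance $h$.
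\end{proof}

\section{Concluding remarks}

\noindent
{\bf Longer cycles.}\\
It is suggested in~\cite{CLR} that Theorem~\ref{thm:main} may hold for a wider class of graphs $H$. Our argument also covers the cycle $H=C_h$ for every $h\ge4$. By a result of Siggers, which we quote from~\cite[Theorem~2.6(b)]{BCG}, for every $q\ge2$ there are distant positive and negative senders for $C_h$ that have girth $h$. Given these, condition~\eqref{eq:conn} is needed in only two places. The first is the last step of Lemma~\ref{lem:extend}. If $V(K)\ne U\cup N$ there, then $N=e$ and $U\cup e$ spans a cycle in $S$ with fewer than $h$ vertices, which is impossible. The second is the construction of the chain. A cycle in $H_1\cup\dots\cup H_{i+1}$ through a new vertex of $H_{i+1}$ contains the whole path obtained from $H_{i+1}$ by deleting the edge $e_i$. If it has length $h$, it is therefore $H_{i+1}$. The rest of Section~\ref{sec:proof} is unchanged.

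\end{document}
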